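\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Roman{ass}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\op}{o_{\mathrm{p}}}
\newcommand{\gibbs}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\per}{per}

\begin{document}
\title[A second moment proof at fixed temperatures]{A second moment proof of the limit theorems for random optimization problems at fixed temperatures}
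\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey and Terlov used a cluster expansion to prove a central limit theorem for the log-partition function of a class of mean-field optimization problems at fixed temperature. We give a simpler proof under the same assumptions. After division by the exponential of one sum of i.i.d.\ random variables, the partition function has vanishing variance, so the theorem follows from Chebyshev's inequality and the classical central limit theorem. One change of measure then gives their limit theorems for the intersection of two Gibbs samples, the weight of a typical configuration, and the Gibbs average.
\end{abstract}
\subjclass[2020]{Primary: 60F05, 82B44, 90C27}
\keywords{Random optimization, Partition function, Central limit theorem, Second moment method, Overlap}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

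In a random optimization problem the edges of a graph carry random weights, and one seeks the lightest member of a family of subgraphs, such as the perfect matchings, the Hamiltonian cycles, or the spanning trees. At positive temperature, a sample from the Gibbs measure takes the place of the minimizer, and the log-partition function takes the place of the minimum. Dey and Terlov~\cite{DT} studied a whole class of such problems on dense graphs, with the temperature held fixed. Their central result is that the log-partition function has Gaussian fluctuations of order one.

Their proof expands the partition function over sets of edges and does the same for an auxiliary product. It compares the two expansions in $L^2$, treating several classes of sets separately, and then expands the logarithm of the product. The intersection of two samples and the Gibbs average each require a further comparison, over triples of sets and over sets with a marked edge, respectively. This note removes the auxiliary product and all three comparisons. Its contributions are as follows.

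\begin{enumerate}
\item We prove the central limit theorem (CLT) for the log-partition function by computing the mean and the variance of one random variable (Theorem~\ref{thm:main}). The only combinatorial input is a Poisson limit in which the weights do not appear (Lemma~\ref{lem:poisson}).
\item We deduce the other three limit theorems of~\cite[Section~2]{DT} from one change of measure, using only means and covariances of sums of independent variables and the classical CLT (Theorems~\ref{thm:overlap}--\ref{thm:average}). This also corrects a sign in the last of them (Remark~\ref{rem:sign}).
\item We show that the proof of the CLT carries over to multipartite graphs (Theorem~\ref{thm:blocks}).
\end{enumerate}

\subsection{Road map}
The rest of this section covers earlier work, an example, the assumptions, and the idea of the proof. The results are stated in Sections~\ref{sec:main} and~\ref{sec:ext} and proved in Section~\ref{sec:proofs}. The complete proof of the main theorem occupies Sections~\ref{sec:poisson} and~\ref{sec:clt}. Section~\ref{sec:closing} records which hypotheses were used.

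\subsection{Review of related work}
The theorems below are due to Dey and Terlov, and what we offer is the proof. Three ingredients are already present in~\cite{DT}: the sum that drives the fluctuations, the fact that most sets of $k$ edges are matchings, and the formula for the second moment of the partition function in terms of the intersection of two uniform configurations. The last of these appears there as a heuristic for the convergence of the expansion. It is also a standard tool in testing for planted structures~\cite{ABDL}.

Special cases of the main theorem are older. Janson~\cite{Janson} found log-normal limits for the numbers of spanning trees, Hamiltonian cycles and perfect matchings in an Erd\H{o}s--R\'enyi graph, and traced them to the fluctuations of the number of edges. Gao~\cite{Gao} gave a shorter proof for Hamiltonian cycles by computing the second moment given the number of edges. For permanents of random matrices, see Rempa{\l}a and Weso{\l}owski~\cite{RW}.

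Our methods also have precedents. Dividing a partition function by the exponential of an explicit statistic, and showing that the ratio concentrates, is a variant of the small subgraph conditioning of Robinson and Wormald~\cite{RoWo}. It was used by Kabluchko, L\"owe and Schubert~\cite{KLS} for Ising models on random graphs, and by Abbe, Li and Sly~\cite{ALS} for the symmetric perceptron. Our change of measure is the planted model (see, e.g.,~\cite{ACO}) with two planted configurations. Proving a quenched limit by means of two conditionally independent copies goes back to Hoeffding~\cite{Hoeffding}.

\subsection{Highlight of the main result for matchings on $K_{n,n}$}
For perfect matchings of $K_{n,n}$ the partition function is a permanent, and the argument of Section~\ref{sec:clt} gives the following statement.

\begin{thm}
Let $(X_{ij})$ be an $n\times n$ matrix of i.i.d.\ nonnegative entries with mean $1$ and finite variance $v^2$. Then, in probability,
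\[
\log\frac{\per(X_{ij})}{n!}-\frac1n\sum_{i,j}(X_{ij}-1)\longrightarrow-\frac{v^2}{2}.
\]
\end{thm}

In this case Lemma~\ref{lem:poisson} is the classical Poisson limit for the number of fixed points of a uniform permutation.

\subsection{Setup and Assumptions}
We work under the hypotheses of~\cite{DT}. Let $\cS=\cS_n$ be a family of subgraphs of $G_n=(V,E)$, called configurations and identified with their edge sets. We write $\pr_0$ and $\E_0$ when $\pi,\pi'$ are independent and uniform on $\cS$, and $\pr$ and $\E$ for the randomness of the weights.

\begin{ass}\label{as:graph}
The graphs $G_n$ are simple and edge-transitive, $|V|=cn$ for a fixed integer $c$, and $N:=|E|=\Theta(|V|^2)$.
\end{ass}

\begin{ass}\label{as:weights}
The weights $\omega=(\omega_e)_{e\in E}$ are i.i.d., and $\psi(\beta):=\log\E e^{-\beta\omega_e}$ is finite for every $\beta\ge0$.
\end{ass}

A weight may equal $+\infty$, in which case $e^{-\beta\omega_e}:=0$.

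\begin{ass}\label{as:opt}
Put $p_\Gamma:=\prod_{e\in\Gamma}\pr_0(e\in\pi)$ for $\Gamma\subseteq E$. There is a constant $\rho$, independent of $n$, such that the following hold.
\begin{enumerate}[label=\textnormal{III.\arabic*},ref=III.\arabic*]
\item\label{as:size} Every configuration has $m$ edges, and $m^2/(2N)\to\gamma\in(0,\infty)$.
\item\label{as:extend} Every matching, that is, every set of vertex-disjoint edges, lies in some configuration.
\item\label{as:match} If $\Gamma$ is a matching with $k$ edges, then $|\pr_0(\Gamma\subseteq\pi)/p_\Gamma-1|\le\rho^k/\sqrt m$.
\item\label{as:other} If $\Gamma$ is any other set of $k$ edges, then $\pr_0(\Gamma\subseteq\pi)\le\rho^kp_\Gamma$.
\end{enumerate}
\end{ass}

As in~\cite{DT}, the family $\cS$ is understood to share the symmetry of the graph, so that
\[
\pr_0(e\in\pi)=p:=m/N\qquad\text{for every }e\in E.
\]
The examples in~\cite[Section~4]{DT} include perfect matchings of $K_{n,n}$ and $K_{2n}$, where $\gamma=1/2$ and $1/4$, and Hamiltonian cycles and spanning trees of $K_n$, where $\gamma=1$.

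Fix $\beta\ge0$. The weight of a configuration and the partition function are
\[
W(\pi):=\sum_{e\in\pi}\omega_e,\qquad Z(\beta):=\E_0\,e^{-\beta W(\pi)}.
\]
The Gibbs measure gives $\pi$ mass proportional to $e^{-\beta W(\pi)}$, and $\gibbs{\cdot}$ denotes the average over independent samples $\pi,\pi'$ from it, with $\omega$ held fixed. On the event $Z(\beta)=0$ we put $\log Z(\beta)=-\infty$ and define the Gibbs measure arbitrarily. Theorem~\ref{thm:main} shows that the probability of this event tends to zero.

\subsection{Notations}
All limits are taken as $n\to\infty$. We drop the subscript $e$ when referring to a generic edge.
\begin{itemize}
\item $\lambda:=2\gamma$. Thus $m\to\infty$, $p\to0$, and $mp=Np^2\to\lambda$.
\item $X_e:=e^{-\beta\omega_e-\psi(\beta)}\ge0$, which has mean one, and $\xi_e:=X_e-1$.
\item $\kappa:=\E X^2=e^{\psi(2\beta)-2\psi(\beta)}$ and $v^2:=\E\xi^2=\kappa-1$.
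\item $\sigma^2:=\lambda v^2$ and $\theta:=\lambda\kappa$.
\item $X_\pi:=\prod_{e\in\pi}X_e$ and $\Zh:=\E_0X_\pi=e^{-m\psi(\beta)}Z(\beta)$.
\item $S:=p\sum_{e\in E}\xi_e$.
\item $J:=|\pi\cap\pi'|$ and $(J)_k:=J(J-1)\cdots(J-k+1)$.
\item $\Rightarrow$ is convergence in distribution, and $\op(1)$ is a term that tends to zero in probability.
\end{itemize}

\subsection{Heuristic}
The part of $\Zh$ that is linear in the $\xi_e$ is $S$, which is asymptotically $\cN(0,\sigma^2)$. On the other hand, $J$ is nearly Poisson with mean $\lambda$, so $\E\Zh^2=\E_0\kappa^J\approx e^{\sigma^2}$. This is the second moment of $e^{S-\sigma^2/2}$ when $S$ is Gaussian. So $S$ should account for all the fluctuations, and we expect $\Zh\approx e^{S-\sigma^2/2}$.

One cannot compare these two quantities by subtracting them, since $e^S$ need not be integrable. But $\xi_e\ge-1$, so $e^{-S}$ is a product of bounded independent factors. We therefore consider $\Zh e^{-S}$, whose first two moments can be written down exactly.

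\section{Main results}\label{sec:main}
Throughout this section Assumptions~\ref{as:graph}--\ref{as:opt} are in force. The first statement is the main theorem, \cite[Theorem~2.2]{DT}.

\begin{thm}[CLT for the log-partition function]\label{thm:main}
For every $\beta\ge0$ we have $\Zh e^{-S}\to e^{-\sigma^2/2}$ in $L^2$, and
\[
\log Z(\beta)-m\psi(\beta)\Rightarrow\cN\bigl(-\gamma v^2,\,2\gamma v^2\bigr).
\]
\end{thm}

The next three statements correspond to \cite[Theorems~2.4, 2.7 and~2.9]{DT}. Recall that $\theta=2\gamma e^{\psi(2\beta)-2\psi(\beta)}$.

\begin{thm}[Intersection of two Gibbs samples]\label{thm:overlap}
For every $\beta\ge0$, the total variation distance between the law of $J$ under $\gibbs{\cdot}$ and $\mathrm{Poisson}(\theta)$ tends to zero in probability.
\end{thm}

The last two theorems involve $\psi''(\beta)$, which is finite for $\beta>0$. At $\beta=0$ they are meaningful only if $\E[\omega_e^2;\,\omega_e<\infty]<\infty$, and in that case we assume this and use right derivatives.

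\begin{thm}[Quenched CLT for a typical configuration]\label{thm:typical}
For every bounded continuous function $f$,
\[
\gibbs{f\left(\frac{W(\pi)+m\psi'(\beta)}{\sqrt m}\right)}\longrightarrow\int f\,d\cN\bigl(0,\psi''(\beta)\bigr)\quad\text{in probability.}
\]
\end{thm}

\begin{thm}[CLT for the Gibbs average]\label{thm:average}
Let $\alpha:=\psi'(\beta)-\psi'(2\beta)$ and $\tau^2:=\theta\bigl(\alpha^2+\psi''(2\beta)\bigr)$. Then
\[
\gibbs{W(\pi)}+m\psi'(\beta)\Rightarrow\cN\bigl(-\theta\alpha,\,\tau^2\bigr).
\]
\end{thm}

Laws of large numbers for $\log Z(\beta)$, $W(\pi)$ and $\gibbs{W(\pi)}$ follow at once.

\begin{rem}[The sign of the mean]\label{rem:sign}
In \cite[Theorem~2.9]{DT} the limiting mean is printed as $+\theta\alpha$. The quantity expanded in the proof there is the negative of the one in the statement, which explains the difference. As a check, take standard Gaussian weights, for which $\psi'(\beta)=\beta$ and $-\theta\alpha=\theta\beta$. Integration by parts gives $\E\gibbs{W(\pi)}+m\beta=\beta\,\E\gibbs{J}\ge0$, in agreement with our sign.
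\end{rem}

\section{Extensions of main results}\label{sec:ext}

\subsection{Multipartite graphs}
Suppose that $E$ is divided into a fixed number of blocks $E_b$, of sizes $N_b=\Theta(|V|^2)$. Every configuration has $m_b$ edges in $E_b$, where $m_b^2/(2N_b)\to\gamma_b\in(0,\infty)$, and $\pr_0(e\in\pi)=p_b:=m_b/N_b$ for $e\in E_b$. The weights are independent, and within each block they satisfy Assumption~\ref{as:weights}, with $\psi_b$ and $v_b^2$ in place of $\psi$ and $v^2$. This covers the setting of \cite[Theorem~3.1]{DT}.

\begin{thm}\label{thm:blocks}
In this setting, under Assumptions~\ref{as:match} and~\ref{as:other}, for every $\beta\ge0$,
\[
\log Z(\beta)-\sum_bm_b\psi_b(\beta)\Rightarrow\cN\Bigl(-\sum_b\gamma_bv_b^2,\ 2\sum_b\gamma_bv_b^2\Bigr).
\]
\end{thm}

\subsection{Random graphs}
As noted in \cite[Section~3.2]{DT}, keeping each edge independently with probability $q$ amounts to giving the other edges infinite weight, which replaces $\psi$ by $\psi+\log q$. Our proofs allow infinite weights, so these annealed versions are included.

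\section{Proofs of main results}\label{sec:proofs}

\subsection{The intersection of two uniform configurations}\label{sec:poisson}

\begin{lem}\label{lem:poisson}
If $s_n\to s\in\mathbb R$, then $\E_0s_n^J\to e^{\lambda(s-1)}$.
\end{lem}

\begin{proof}
We use factorial moments. Since $\pi$ and $\pi'$ are independent,
\[
\E_0(J)_k=\sum_{e_1,\dots,e_k\text{ distinct}}\pr_0(e_1,\dots,e_k\in\pi)^2 .
\]
By \ref{as:match} and \ref{as:other}, every term is at most $((1+\rho)p)^{2k}$. Hence $\E_0(J)_k\le C^k$, with $C$ independent of $n$ and $k$.

Now fix $k$. An edge meets at most $2|V|$ edges, itself included, so all but at most $k^2|V|N^{k-1}=o(N^k)$ of the $N^k$ tuples of edges are vertex-disjoint. By \ref{as:match}, each vertex-disjoint tuple contributes $(1+o(1))p^{2k}$, uniformly. Since $Np^2\to\lambda$, we get $\E_0(J)_k\to\lambda^k$. The lemma follows by dominated convergence in $\E_0s_n^J=\sum_k(s_n-1)^k\,\E_0(J)_k/k!$.
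\end{proof}

\subsection{Proof of the CLT for the log-partition function}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a_j(u):=\E[X^je^{-u\xi}]>0$ for $j=0,1,2$ and $u\ge0$. We have $\E\xi=0$ and $\E X\xi=\E\xi^2=v^2$, so as $u\downarrow0$,
\begin{equation}\label{eq:a}
a_0(u)=1+\tfrac12v^2u^2+o(u^2),\qquad a_1(u)=1-v^2u+o(u),\qquad a_2(u)=1+v^2+o(1).
\end{equation}
These expansions hold by dominated convergence, because $\xi\ge-1$ gives $e^{-u\xi}\le3$ for $u\le1$.

Put
\[
R:=\Zh e^{-S}=\E_0\prod_{e\in\pi}X_e\prod_{e\in E}e^{-p\xi_e}.
\]
Fix $\pi$ and integrate edge by edge. By \eqref{eq:a} and $mp=Np^2\to\lambda$,
\begin{equation}\label{eq:first}
\E R=a_1(p)^m\,a_0(p)^{N-m}\longrightarrow e^{-\sigma^2}\,e^{\sigma^2/2}=e^{-\sigma^2/2}.
\end{equation}
For $R^2$, fix $\pi$ and $\pi'$. There are $J$ edges in both, $2m-2J$ in exactly one, and $N-2m+J$ in neither. With each $a_j$ evaluated at $2p$,
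\begin{equation}\label{eq:second}
\E R^2=a_1^{2m}\,a_0^{N-2m}\;\E_0\Bigl(\frac{a_0a_2}{a_1^2}\Bigr)^{J}\longrightarrow e^{-4\sigma^2}\,e^{2\sigma^2}\,e^{\sigma^2}=e^{-\sigma^2},
\end{equation}
where the last factor comes from Lemma~\ref{lem:poisson} with $s=1+v^2$.

Thus $\var R\to0$, and $R\to e^{-\sigma^2/2}$ in $L^2$ and in probability. Consequently
\[
\log Z(\beta)-m\psi(\beta)=S+\log R=S-\sigma^2/2+\op(1).
\]
The classical CLT gives $S\Rightarrow\cN(0,\sigma^2)$, and $\sigma^2=2\gamma v^2$.
\end{proof}

\subsection{A change of measure}
The three remaining theorems concern the Gibbs measure. We prove them under a law for which the weights are independent given the two samples. Let $\Q$ be the law of $(\omega,\pi,\pi')$ with density $X_\pi X_{\pi'}/\E\Zh^2$ relative to $\pr\otimes\pr_0$. The normalizing constant satisfies $\E\Zh^2=\E_0\kappa^J\to e^{\sigma^2}$.

For $j=0,1,2$, let $\nu_j$ be the law of one weight, reweighted by $X^j/\E X^j$, and write $\nu_j(\cdot)$ for the expectation under it. Thus $\nu_0$ is the original law. By Assumption~\ref{as:weights}, $X$ has all moments under each $\nu_j$.

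\begin{lem}\label{lem:Q}
The measure $\Q$ has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Given $\omega$, the configurations $\pi$ and $\pi'$ are independent Gibbs samples.
\item Given $(\pi,\pi')$, the weights are independent, and an edge lying in exactly $j$ of the two configurations has a weight with law $\nu_j$.
\item $\E_\Q s^J\to e^{\theta(s-1)}$ for every $s>0$. In particular, $\E_\Q J\to\theta$ and $\E_\Q(J-\theta)^2\to\theta$.
\item A sequence of functions of $\omega$ that tends to zero in $\Q$-probability also does so in $\pr$-probability.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $\omega$, the density is proportional to $e^{-\beta W(\pi)}e^{-\beta W(\pi')}$. For fixed $(\pi,\pi')$, it is a product over the edges. This gives (a) and (b).

For (c), apply Lemma~\ref{lem:poisson} to $\E_\Q s^J=\E_0(s\kappa)^J/\E_0\kappa^J$. Convergence of the moment generating functions implies convergence of the moments.

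For (d), note that $\omega$ has density $\Zh^2/\E\Zh^2$ under $\Q$. So for any event $A$ determined by $\omega$ and any $\varepsilon>0$,
\[
\pr(A)\le\pr(\Zh<\varepsilon)+\varepsilon^{-2}\,\E\Zh^2\cdot\Q(A).
\]
By Theorem~\ref{thm:main}, $\limsup_n\pr(\Zh<\varepsilon)\to0$ as $\varepsilon\downarrow0$.
\end{proof}

\subsection{Proof of the Poisson limit for the intersection}
Part (c) of the lemma is already an annealed form of the theorem. To pass to the quenched form, we show that Jensen's inequality for $\gibbs{s^J}$ is asymptotically an equality.

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Fix $t>0$. Put $F:=\gibbs{(1+t)^J}$ and $q_e:=pX_e$. For $\Gamma\subseteq E$, let $g_\Gamma$ be the Gibbs probability that $\Gamma\subseteq\pi$, so that $F=\sum_\Gamma t^{|\Gamma|}g_\Gamma^2$. The Cauchy--Schwarz inequality gives
\[
\Bigl\langle\prod_{e\in\pi}(1+tq_e)\Bigr\rangle^2=\Bigl(\sum_\Gamma t^{|\Gamma|}g_\Gamma\prod_{e\in\Gamma}q_e\Bigr)^2\le F\prod_{e\in E}(1+tq_e^2).
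\]
Take logarithms, apply Jensen's inequality to $\gibbs{\cdot}$, and use $x-x^2/2\le\log(1+x)\le x$ for $x\ge0$. The result is
\[
\log F\ge2t\Bigl\langle\sum_{e\in\pi}q_e\Bigr\rangle-t^2\Bigl\langle\sum_{e\in\pi}q_e^2\Bigr\rangle-t\sum_{e\in E}q_e^2 .
\]
Since $\nu_1(X)=\nu_0(X^2)=\kappa$, Lemma~\ref{lem:Q}(a)--(c) shows that the three sums have $\Q$-expectations
\[
p\bigl(m\kappa+O(1)\bigr)\to\theta,\qquad O(mp^2)\to0,\qquad p^2\bigl(N\kappa+O(m)\bigr)\to\theta .
\]
So $B:=Fe^{-t\theta}$ satisfies $\liminf\E_\Q\log B\ge0$, while $\E_\Q B\to1$ by (a) and (c). The nonnegative variable $B-1-\log B$ therefore has mean tending to zero. Hence $B\to1$ in $\Q$-probability and, by (d), in $\pr$-probability.

We have shown that $\gibbs{s^J}\to e^{\theta(s-1)}$ in probability for each $s>1$. Every subsequence has a further subsequence along which this holds almost surely for all rational $s>1$. Along it the laws of $J$ are tight, and every limit point has the generating function of $\mathrm{Poisson}(\theta)$. On the integers, weak convergence is the same as convergence in total variation.
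\end{proof}

\subsection{Proof of the quenched CLT for a typical configuration}
Put $h_e:=\omega_e+\psi'(\beta)$ and $H(\pi):=\sum_{e\in\pi}h_e=W(\pi)+m\psi'(\beta)$. For $j=1,2$, a weight with law $\nu_j$ has mean $-\psi'(j\beta)$ and variance $\psi''(j\beta)$. In particular, $\nu_1(h)=0$ and $\nu_2(h)=\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Subtracting a constant, we may assume $\int f\,d\cN(0,\psi''(\beta))=0$. Under $\Q$ and given $(\pi,\pi')$, the sums $H(\pi)$ and $H(\pi')$ share $J$ terms with law $\nu_2$. Each has $m-J$ further terms with law $\nu_1$, and all these terms are independent. As $J$ is tight, the classical CLT shows that $(H(\pi),H(\pi'))/\sqrt m$ converges under $\Q$ to a pair of independent $\cN(0,\psi''(\beta))$ variables. By Lemma~\ref{lem:Q}(a),
\[
\E_\Q\gibbs{f\bigl(H(\pi)/\sqrt m\bigr)}^2=\E_\Q\Bigl[f\bigl(H(\pi)/\sqrt m\bigr)\,f\bigl(H(\pi')/\sqrt m\bigr)\Bigr]\longrightarrow0,
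\]
and Lemma~\ref{lem:Q}(d) concludes the proof.
\end{proof}

\subsection{Proof of the CLT for the Gibbs average}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let $Y_e:=X_eh_e$, with $Y_e:=0$ if $\omega_e=\infty$, and let $T:=p\sum_{e\in E}Y_e$. The variable $Y$ is square integrable under each $\nu_j$. From $d\nu_1=X\,d\nu_0$ and $\kappa\,d\nu_2=X\,d\nu_1$ we get
\[
\nu_0(Y)=0,\qquad\nu_1(Y)=\kappa\alpha,\qquad\nu_0(Y^2)=\nu_1(hY)=\kappa\,\nu_2(h^2)=\tau^2/\lambda .
\]
In particular, $T\Rightarrow\cN(0,\tau^2)$ under $\pr$. Put $D(\pi):=H(\pi)-T+\theta\alpha$. By Lemma~\ref{lem:Q}(d), it suffices to prove that $\E_\Q\gibbs{D(\pi)}^2\to0$.

Let a star denote moments under $\Q$ given $(\pi,\pi')$. Write $\approx$ for equality up to an error of at most $\varepsilon_n(1+J)$, with deterministic $\varepsilon_n\to0$. Lemma~\ref{lem:Q}(b) gives
\begin{align*}
\E^*H(\pi)&=\alpha J,&\E^*T&\approx2mp\,\nu_1(Y)\approx2\theta\alpha,\\
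\cov^*(H(\pi),H(\pi'))&=\psi''(2\beta)J,&\cov^*(H(\pi),T)&\approx mp\,\nu_1(hY)\approx\tau^2,
\end{align*}
and $\var^*T\approx Np^2\nu_0(Y^2)\approx\tau^2$. The same holds with $\pi$ and $\pi'$ exchanged. Therefore
\[
\E^*D(\pi)=\E^*D(\pi')\approx\alpha(J-\theta),\qquad\cov^*(D(\pi),D(\pi'))\approx\psi''(2\beta)J-\tau^2 .
\]
By Lemma~\ref{lem:Q}(a) and (c),
\[
\E_\Q\gibbs{D(\pi)}^2=\E_\Q\bigl[D(\pi)D(\pi')\bigr]=\alpha^2\,\E_\Q(J-\theta)^2+\psi''(2\beta)\,\E_\Q J-\tau^2+o(1).
\]
The right-hand side tends to $\theta\alpha^2+\theta\psi''(2\beta)-\tau^2=0$.
\end{proof}

\subsection{Proof of the CLT on multipartite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $J_b:=|\pi\cap\pi'\cap E_b|$. Suppose that $s_{b,n}\to s_b$, and put $t_e:=s_{b,n}-1$ for $e\in E_b$. Then
\[
\E_0\prod_bs_{b,n}^{J_b}=\sum_k\frac1{k!}\sum_{e_1,\dots,e_k\text{ distinct}}t_{e_1}\cdots t_{e_k}\,\pr_0(e_1,\dots,e_k\in\pi)^2 .
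\]
Every $p_b^2$ is $O(1/N)$. So the count in the proof of Lemma~\ref{lem:poisson} shows that the inner sum is at most $C^k$ in absolute value and tends to $\bigl(\sum_b2\gamma_b(s_b-1)\bigr)^k$. Hence the left-hand side tends to $\prod_be^{2\gamma_b(s_b-1)}$.

Now define $X_e$ and $\xi_e$ using $\psi_b$ on $E_b$, and let
\[
S:=\sum_bp_b\sum_{e\in E_b}\xi_e,\qquad\sigma^2:=2\sum_b\gamma_bv_b^2,\qquad R:=e^{-S}\,\E_0X_\pi .
\]
The expressions in \eqref{eq:first} and \eqref{eq:second} become products over the blocks, and the $\E_0$-average in \eqref{eq:second} becomes the one just computed, with $s_b=1+v_b^2$. Thus again $\E R\to e^{-\sigma^2/2}$ and $\E R^2\to e^{-\sigma^2}$. Finally, $S\Rightarrow\cN(0,\sigma^2)$ by the classical CLT applied in each block.
\end{proof}

\section{Closing remarks and further work}\label{sec:closing}

\subsection{The role of the assumptions}
Assumption~\ref{as:extend} was never used, and the graph entered only through Lemma~\ref{lem:poisson}. The theorems of Section~\ref{sec:main} therefore hold for any family of $m$-element subsets of an $N$-element set such that $N\to\infty$, $m^2/N\to\lambda\in(0,\infty)$, and the conclusion of that lemma holds. For Theorem~\ref{thm:main} at a given $\beta$, Assumption~\ref{as:weights} can be weakened to $\psi(2\beta)<\infty$.

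\subsection{Rates and growing inverse temperature}
We have not estimated rates of convergence. In particular, we do not reprove the $L^2$ bound of \cite[Lemma~2.1]{DT}, which concerns the auxiliary product and is not part of the theorems above. The identities in \eqref{eq:first} and \eqref{eq:second} are exact for every $n$ and $\beta$. It would be interesting to determine how fast $\beta$ may grow with $n$ while $\E R^2/(\E R)^2$ still tends to one.

\end{document}
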